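\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb C}
\newcommand{\bbZ}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\oO}{\overline{\mathcal O}}
\newcommand{\frakg}{\mathfrak g}
\newcommand{\frakh}{\mathfrak h}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\Ga}{\Gamma}
\newcommand{\one}{\mathbf 1}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Rational smoothness of nilpotent orbit closures]{Rational smoothness of nilpotent orbit closures in \\ symplectic and orthogonal Lie algebras}
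\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the rationally smooth locus of every nilpotent orbit closure in a complex symplectic or orthogonal Lie algebra, and also the locus where it has finite quotient singularities. Both are described by explicit conditions on Jordan types. As an application, the Weyl group of type $B_2$ is the only irreducible complex reflection group of rank at least two whose symplectic quotient singularity occurs as a slice between nilpotent orbits in these Lie algebras.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\frakg$ be a complex semisimple Lie algebra, and let $\cO\subset\frakg$ be a nilpotent orbit. The closure $\oO$ is singular along its whole boundary, but it is often rationally smooth, i.e., a rational homology manifold, on a much larger open set than $\cO$. For symplectic and orthogonal $\frakg$ we determine this open set for every $\cO$. We also determine the smaller open set on which $\oO$ has quotient singularities.

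If $\frakg$ is of type $A$, the local intersection cohomology of $\oO$ is given by Kostka--Foulkes polynomials \cite{Lu81}. Rational smoothness then means that a Kostka number equals $1$, and these cases were listed by Berenstein--Zelevinsky \cite{BZ90}. For exceptional $\frakg$ the question is a finite one, which can be decided from the Green functions computed by Shoji and Beynon--Spaltenstein.

In types $B$, $C$, $D$ the general results have concerned particular families. The full nilpotent cone is rationally smooth by Borho--MacPherson \cite{BM83}. The singularities of minimal degenerations were found by Kraft--Procesi \cite{KP82}. Lusztig \cite{Lu81} conjectured that special pieces are rationally smooth, and Kraft--Procesi \cite{KP89} proved this by showing that they are finite quotients of smooth varieties; the latter statement is now known in all types \cite{FJLS, JLSY}. The problem of finding the whole rationally smooth locus was taken up by McGovern \cite{McG}, who gives two methods of computation and a number of examples. To our knowledge no general description was known. On the side of quotient singularities, Fu--Juteau--Levy--Sommers \cite{FJLS} ask which varieties $(\frakh\oplus\frakh^*)/\Ga$, for $\Ga\subset \GL(\frakh)$ a complex reflection group of rank greater than one, occur as slices between nilpotent orbits.

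\subsection{Statement of the results}
Let $V$ be a complex vector space with a non-degenerate symmetric or alternating form. Let $G$ be its full isometry group, and $\frakg=\Lie(G)$. We call an integer {\em paired} if it is odd and $G$ is symplectic, or if it is even and $G$ is orthogonal. All other integers are called {\em free}. The nilpotent $G$-orbits $\cO_\la$ are indexed by the partitions $\la$ of $\dim V$ in which paired parts have even multiplicity, and $\cO_\mu\subset\oO_\la$ if and only if $\mu\leq\la$ in the dominance order, cf.~\cite{CM93}.

For $\mu\leq \la$ and $i\geq 0$, put
\[
v_i\,=\,\sum_j\max(\la_j-i,0)-\sum_j\max(\mu_j-i,0).
\]
This is the amount by which the rank of $x^i$ drops when $x$ degenerates from $\cO_\la$ to $\cO_\mu$. A {\em deep interval} is a maximal interval of integers $C=[p,q]$ on which $v_i\geq 2$. Throughout the article {\em we regard $0$ as a part of $\la$}, and we set
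\[
S(C)\,=\,\{\,i\in[p-1,q+1]\;|\; i \text{ is a part of }\la\,\}.
\]
The orbit $\cO_\la$ is connected unless $G$ is orthogonal and all parts of $\la$ are even, in which case $\la$ is called {\em very even}.

\begin{thm}\label{main_thm}
Assume that $\la$ is not very even. Then $\oO_\la$ is rationally smooth along $\cO_\mu$ if and only if every deep interval $C=[p,q]$ satisfies the following conditions:
\begin{enumerate}
\item no part of $\la$ lying in $C$ is repeated;
\item $S(C)$ is a \textup{(}possibly empty\textup{)} set of consecutive integers;
\item if $p=q$ and $S(C)=\{p-1,p,p+1\}$, then $v_p=2$.
\end{enumerate}
\end{thm}

On the special piece of a special orbit $\cO_\la$ one has $v_i\leq 1$ for all $i$, so that there is nothing to check. For an example of a different kind, take $\la=(6,2,1,1)$ in $\fsp_{10}$. For $\mu=(2^5)$ we get $(v_1,\ldots,v_5)=(1,4,3,2,1)$, $C=[2,4]$ and $S(C)=\{1,2\}$, so $\oO_\la$ is rationally smooth along $\cO_\mu$. For $\mu=(2^4,1,1)$ we get $C=[1,4]$, and (1) fails.

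If $\la$ is very even, then $\cO_\la$ has two components $\cO_\la^\pm$. We fix a Levi subalgebra $\mathfrak{gl}_n\subset\fso_{2n}$, and let $\cO^+_\la$ be the component which meets it. The components are exchanged by $G$, so it is enough to treat $\cO_\la^+$. Call a deep interval $[p,q]$ {\em thin} if $v_q=2$ and $v_{q-1}\leq 3$, or if $v_p=2$ and $v_{p+1}\leq 3$.

\begin{thm}\label{even_thm}
Assume that $\la$ is very even. Let $\mu<\la$, and let $\cO'$ be a component of $\cO_\mu$. Then the closure of $\cO^+_\la$ is rationally smooth along $\cO'$ if and only if no deep interval contains a part of $\la$ and one of the following holds:
\begin{enumerate}
\item[i)] there is exactly one deep interval, and it is thin;
\item[ii)] there are exactly two deep intervals, they have the form $[p,b-1]$ and $[b+1,q]$, and $b$ has multiplicity $2$ in $\la$;
\item[iii)] there is exactly one deep interval, the values of $v$ on it are $2,4,\ldots,4,2$ with at least one $4$ \textup{(}so that $\mu$ is very even\textup{)}, and $\cO'=\cO_\mu^-$.
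\end{enumerate}
\end{thm}

By a {\em quotient singularity} we mean an analytic germ isomorphic to the quotient of a smooth germ by a finite group.

\begin{thm}\label{quot_thm}
Let $\cO$ be a component of $\cO_\la$, and let $x\in\oO$ have Jordan type $\mu$. Then $\oO$ has a quotient singularity at $x$ if and only if it is rationally smooth at $x$ and
\begin{enumerate}
\item[a)] for every deep interval $[p,q]$ with $p<q$, the integers $p,q$ are free and $[p,q]$ contains no part of $\la$;
\item[b)] $v_i\leq 2$ for all $i$.
\end{enumerate}
\end{thm}

For irreducible groups this answers the question from \cite{FJLS} in types $B$, $C$, $D$.

\begin{cor}\label{refl_cor}
Let $\Ga\subset\GL(\frakh)$ be an irreducible complex reflection group of rank at least $2$. Then $(\frakh\oplus\frakh^*)/\Ga$ is a transverse slice in a nilpotent orbit closure of some symplectic or orthogonal Lie algebra if and only if $\Ga$ is the Weyl group of type $B_2$.
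\end{cor}

The proofs proceed as follows. In \S\ref{Model_Sec} we describe $\oO_\la$ near $\cO_\mu$ as a Hamiltonian reduction, and cut it into pieces indexed by the deep intervals. Rational smoothness is a multiplicity one condition on intersection cohomology stalks. By a theorem of Kim \cite{Kim18}, the dimensions of these stalks are values of Kostka--Foulkes polynomials at $-1$. We insert the formula of Kirillov--Reshetikhin \cite{KR88, KSS02}, in which no cancellation occurs at $-1$. This reduces Theorems \ref{main_thm} and \ref{even_thm} to a short list of cases, cf.~\S\ref{Ratl_Sec} and \S\ref{Even_Sec}.

Quotient singularities are rationally smooth, so for Theorem \ref{quot_thm} we go through that list, cf.~\S\ref{Quot_Sec}. Most of the unwanted cases are excluded because they have a finite cover, \'etale in codimension one, which is not rationally smooth. What remains is one family of four-dimensional slices in the nilpotent cone of $\fsp_{2n}$, which is treated in \S\ref{Four_Sec}.

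\section{The local model: passing to deep intervals}\label{Model_Sec}

\subsection{Admissible functions}
Fix $\la$, and for $i\geq1$ let $e_i$ be the multiplicity of $i$ in $\la$. By a {\em function} we mean a finitely supported sequence $u=(u_i)_{i\geq 0}$ of non-negative integers such that $u_0=0$ and $u_i$ is even for free $i$. We put
\[
w_i(u)\,=\,e_i+2u_i-u_{i-1}-u_{i+1}\qquad (i\geq 1).
\]
This number is even for paired $i$. We call $u$ {\em admissible} if $w_i(u)\geq 0$ for all $i\geq1$. The function $v$ attached to $\mu$ is admissible, and $w_i(v)$ is the multiplicity of $i$ in $\mu$. In this way admissible functions correspond bijectively to the $G$-orbits in $\oO_\la$, and the orbits between $\cO_\mu$ and $\cO_\la$ correspond to the admissible $u\leq v$. Note that an admissible $u$ is concave on $[p-1,q+1]$ whenever $[p,q]$ contains no part of $\la$. We write $\one_C$ and $\delta_i$ for the characteristic functions of $C$ and of $\{i\}$, and $u|_C$ for $u\cdot\one_C$.

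Let $C=[p,q]$ be a deep interval of $v$. We call $p-1$ and $q+1$ its {\em ends}. An end is {\em open} if it is a part of $\la$, and {\em closed} otherwise.

\begin{lem}\label{end_lem}
If $q+1$ is open, then $e_{q+1}\geq 2$. If $q+1$ is closed, then $(v_q,v_{q+1},v_{q+2})=(2,1,0)$, the integer $q$ is free, and $q+2$ is a part of $\la$. The symmetric statements hold for the end $p-1$ if $p>1$.
\end{lem}
\begin{proof}
We have $v_{q+1}\leq 1$ and $e_{q+1}+2v_{q+1}\geq v_q+v_{q+2}$. If $q+1$ is free, then $v_{q+1}=0$ and $e_{q+1}\geq 2$. If it is paired, then $e_{q+1}$ is even. This gives the first claim. If $e_{q+1}=0$, the inequality forces the stated values of $v$, so $q+1$ is paired, and $w_{q+2}(v)\geq 0$ gives $e_{q+2}\geq 1$.
\end{proof}

Let $\beta_C$ be the sum of the $\delta_j$ over the closed ends $j$ of $C$. By the lemma,
\begin{equation}\label{test_eq}
2\cdot\one_C+\beta_C \ \text{ is admissible and }\leq v.
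\end{equation}

\subsection{Hamiltonian reductions}
Let $u$ be a function with $w_i(u)\geq 0$ whenever $u_i>0$. For each such $i$, choose vector spaces $U_i$ and $W_i$ of dimensions $u_i$ and $w_i(u)$. If $i$ is paired, make $U_i$ orthogonal and $W_i$ symplectic; if $i$ is free, do the opposite. The product $K$ of the isometry groups $G(U_i)$ acts on the symplectic vector space
\[
N(u)\,=\,\bigoplus_i U_i\otimes U_{i+1}\,\oplus\,\bigoplus_i U_i\otimes W_i
\]
with a quadratic moment map $\Phi$. We define $X(u)=\Phi^{-1}(0)\git K$, with its reduced structure. It is an affine Poisson cone.

The next statement is a local form of the construction of Kraft--Procesi. Descriptions of slices by these quivers appear in \cite{Li19} and in the physics literature \cite{HK20}. We include a proof of the version we need.

\begin{prop}\label{model_prop}
For $x\in\cO_\mu$, the analytic germ $(\oO_\la,x)$ is the product of $(X(v),0)$ and a smooth germ.
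\end{prop}
\begin{proof}
Let $V_0=V,V_1,V_2,\ldots$ be spaces with forms of alternating types, with $\dim V_i=\sum_j\max(\la_j-i,0)$. Put $H=\prod_{i\geq 1}G(V_i)$ and $M=\bigoplus_{i\geq 1}\Hom(V_{i-1},V_i)$. Let $Z\subset M$ be defined by the equations $A_iA_i^*=A_{i+1}^*A_{i+1}$; it is the zero fibre of the moment map for $H$. By \cite[Thm.~5.3]{KP82}, the map $A_1^*A_1$ identifies $Z\git H$ with $\oO_\la$.

The space $V_i'=\operatorname{im}(x^i)$ carries a non-degenerate form of the same type as $V_i$, and the surjections $V'_{i-1}\to V_i'$ given by $x$ satisfy the above equations, cf.~\cite[\S\S4--5]{KP82}. Choose orthogonal decompositions $V_i=V_i'\oplus U_i$, so that $\dim U_i=v_i$. Extending by zero, we get a point $z\in Z$ over $x$, whose stabilizer is $K$.

As a framed representation of the doubled quiver, $z$ is the sum of a zero representation and of one which is both generated and cogenerated by $V_0$. So it is semisimple, and its orbit under $\prod\GL(V_i)$ is closed. The set $M$ and the group $H$ are the fixed points of compatible involutions. Hence $Hz$ is a union of connected components of the fixed locus in that orbit, and it is closed as well.

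By the symplectic slice theorem \cite{Lo06}, the germ of $Z\git H$ at $x$ is the germ at $0$ of the Hamiltonian reduction of $\Sigma=(T_zHz)^\perp/T_zHz$ by $K$. The class of the $K$-module $\Sigma$ is $[M]-2[\Lie H/\Lie K]$. Up to trivial summands, this is the sum of the $U_i\otimes U_{i+1}$ and of
\[
\dim V'_{i-1}-2\dim V_i'+\dim V'_{i+1}\,=\,w_i(v)
\]
copies of each $U_i$. A symplectic module over a reductive group is determined by the underlying module. So $\Sigma$ is the sum of $N(v)$ and a trivial module.
\end{proof}

\begin{lem}\label{split_lem}
Let $I$ be a set of indices with $u_i=1$, and put $u'=u-\one_I$ and $E=\bigoplus_{i\in I}W_i$. Then
\[
X(u)\,=\,\Big(E\times\prod_D X(u'|_D)\Big)\Big/\{\pm1\}^I,
\]
where $D$ runs through the maximal intervals in the support of $u'$. The group acts on $E$ by signs, and on each other factor by graded Poisson automorphisms.
\end{lem}
\begin{proof}
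For $i\in I$ the group $G(U_i)=\{\pm 1\}$ contributes no equation to $\Phi=0$. The elements of $I$ are paired, so no two are adjacent. Adding each line $U_i$ to the orthogonal spaces $W_{i-1}$ and $W_{i+1}$ gives $N(u)=E\oplus N(u')$. Finally, $N(u')$ and its group are the products of those attached to the $u'|_D$.
\end{proof}

The variety $X(u)$ depends only on $u$ and on the numbers $e_i$ with $u_i>0$. It does not change if these data are translated or reflected along $\bbZ$, provided that we switch between the symplectic and the orthogonal case as needed to preserve the paired indices. We use this freely to replace $\la$ by a simpler partition.

In particular, for a deep interval $C=[p,q]$ put
\[
v^C\,=\,v|_C+\beta_C,
\]
and let $\la_C$ be the following weakly decreasing sequence, in which $a$ is a large even number. It starts with one entry $q+2$ if the end $q+1$ is closed, and with $a$ entries $q+1$ if it is open. It continues with the parts of $\la$ lying in $C$. It finishes with one entry $p-2$ if the end $p-1$ is closed, and with $a$ entries $p-1$ if it is open; these last entries may be zero. By Lemma \ref{end_lem}, $\la_C$ is a Jordan type for a group of the same kind as $G$, and $v^C$ is admissible for $\la_C$. It gives the same variety $X(v^C)$ for $\la_C$ as for $\la$. The corresponding partition $\mu_C$ has $v_1^C$ more non-zero parts than $\la_C$. So $\mu_C\leq\la_C$ are dominant weights of $\GL_r$, where $r$ is the number of entries of $\la_C$.

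\section{Rational smoothness of orbit closures}\label{Ratl_Sec}

Let $m(v)$ be the total dimension of the stalk at $x\in\cO_\mu$ of the intersection complex of $\oO_\la$ with rational coefficients. If $\la$ is very even, this is the sum over the two components. By Proposition \ref{model_prop}, the number $m(v)$ depends only on $X(v)$.

An irreducible variety is rationally smooth if and only if its intersection complex is a shifted constant sheaf, and this holds if and only if all stalks are one-dimensional, cf.~\cite{BM83}, or \cite[Prop.~2.1 and the proof of Prop.~2.2]{HR20}. Thus, if $\la$ is not very even,
\begin{equation}\label{crit_eq}
\oO_\la \text{ is rationally smooth along }\cO_\mu \iff m(u)=1\text{ for all admissible }u\leq v.
\end{equation}

\subsection{A formula for the stalks}
A {\em configuration} for $v$ is a sequence $\ka=(\ka^i)$ of partitions with $|\ka^i|=v_i$. For $k\geq 1$, let $n_k^i$ be the number of parts of $\ka^i$ equal to $k$, let $c_k^i$ be the length of its $k$-th column, and let $R^i_k=\sum_{l>k}c^i_l$. For $i\geq 1$, the vacancy numbers are
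\begin{equation}\label{vac_eq}
P_k^i\,=\,w_i(v)+\sum_{l\leq k}(c_l^{i-1}-2c_l^i+c_l^{i+1})\,=\,e_i+2R_k^i-R_k^{i-1}-R_k^{i+1}.
\end{equation}
The Kirillov--Reshetikhin formula for the Kostka--Foulkes polynomial, in the form \cite[Thm.~2.10]{KSS02} applied to single rows, reads
\begin{equation}\label{KR_eq}
K_{\la\mu}(t)\,=\,\sum_\ka t^{\,\sum_{i,k}c_k^i(c_k^i-c_k^{i+1})}\prod_{i,k}\genfrac{[}{]}{0pt}{}{P_k^i+n_k^i}{n_k^i}_t .
\end{equation}
Here the sum is over the configurations all of whose vacancy numbers are non-negative. At $t=-1$ the Gaussian binomial coefficient $\genfrac{[}{]}{0pt}{}{P+n}{n}_t$ becomes
\[
B(P,n)\,=\,\begin{cases}0&\text{if $P$ and $n$ are odd,}\\[2pt] \dbinom{\lfloor (P+n)/2\rfloor}{\lfloor n/2\rfloor}&\text{otherwise.}\end{cases}
\]
Put $f_i(\ka)=\prod_kB(P_k^i,n_k^i)$ if $P^i_k\geq0$ for all $k$, and $f_i(\ka)=0$ otherwise. We call $\prod_if_i(\ka)$ the {\em weight} of $\ka$. Note that
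\begin{equation}\label{small_eq}
f_i=1\ \text{ if }v_i=0,\qquad\qquad f_i\in\{0,1\}\ \text{ if }v_i=1.
\end{equation}

\begin{prop}\label{stalk_prop}
One has $m(v)=|K_{\la\mu}(-1)|$, and this number is the sum of the weights of all configurations for $v$.
\end{prop}
\begin{proof}
Assume first that $G$ is symplectic or that $\dim V$ is odd. By \cite{BM83}, $m(v)$ is the multiplicity of the Springer representation attached to $\cO_\la$ and the trivial local system in the total cohomology of the Springer fibre over $x$. By \cite[Main Thm.~1(1)]{Kim18}, this multiplicity is $|K_{\la\mu}(-1)|$. If $G$ is even orthogonal, add to both $\la$ and $\mu$ the same odd part larger than $\la_1$. This changes neither $X(v)$ nor the right hand side of \eqref{KR_eq}, so the first claim follows in this case too.

For the second claim, we show that all non-zero terms of \eqref{KR_eq} at $t=-1$ have the same sign. In such a term every product $P^i_kn^i_k$ is even. By \eqref{vac_eq},
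\[
\sum_kP_k^in_k^i\,=\,w_i(v)\,c_1^i+\sum_kc_k^i\,(c_k^{i-1}-2c_k^i+c_k^{i+1}).
\]
Sum this over the paired $i$. The numbers $w_i(v)$ are then even, and exactly one of any two adjacent indices is paired. So $\sum_{i,k}c^i_kc_k^{i+1}$ is even, and the exponent of $t$ is congruent to $\sum_iv_i$ modulo $2$.
\end{proof}

Cancellation-free evaluations of $K_{\la\mu}(-1)$, in terms of evacuation and of rigged configurations, go back to \cite{CFKLY}.

The {\em column configuration} is given by $\ka^i=(1^{v_i})$. It has $P^i_k=e_i$ for all $k$. Since $e_iv_i$ is always even, its weight $\prod_iB(e_i,v_i)$ is positive.

\subsection{Proof of Theorem \ref{main_thm}}
Assume that $\oO_\la$ is rationally smooth along $\cO_\mu$. Let $C=[p,q]$ be a deep interval, and let $u=2\cdot\one_C+\beta_C$. By \eqref{test_eq} and \eqref{crit_eq} we have $m(u)=m(v)=1$. So for both $u$ and $v$ the column configuration has weight $1$, and all others have weight $0$.\smallskip\\
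\textit{Condition} (1): The column configuration for $u$ has weight $\prod_{i\in C}(\lfloor e_i/2\rfloor+1)$. Hence $e_i\leq 1$ on $C$.\smallskip\\
\textit{Condition} (2): Suppose that $s<s'$ are successive elements of $S(C)$ with $s'-s\geq2$, and let $J=[s+1,s'-1]\subset C$. Consider the configuration for $u$ with $\ka^i=(2)$ for $i\in J$, and with columns elsewhere. Then $P_k^i=e_i$ for $k\geq 2$. For $i\in J$ we have $P_1^i\geq 0$ and $P_2^i=0$, so $f_i=1$. For $i\in\{s,s'\}$ with $i\geq1$, we have $P_1^i=e_i-1\geq 0$ and $u_i\in\{0,2\}$, so $f_i>0$. The other factors are those of the column configuration. The weight is positive, a contradiction.\smallskip\\
\textit{Condition} (3): Suppose that $p=q$, $S(C)=\{p-1,p,p+1\}$ and $v_p>2$. By (1) we have $e_p=1$. So $p$ is free, $v_p\geq 4$ is even, and $p\pm1$ are paired. Consider the configuration for $v$ with $\ka^p=(2,2,1^{v_p-4})$, and with columns elsewhere. Then $f_p=B(5,v_p-4)B(1,2)>0$. For $i=p\pm1$ with $i\geq 1$, the number $P_1^i=e_i-2$ is even and non-negative. Again the weight is positive, a contradiction.\medskip

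Conversely, assume that (1)--(3) hold for every deep interval $C$. The parts of $\la$ in $C$ are free by (1), so by (2) there is at most one of them. If $u\leq v$ is admissible, each deep interval of $u$ lies in one of $v$, and it follows that $u$ satisfies (1)--(3) too. By \eqref{crit_eq} it is therefore enough to prove $m(v)\leq 1$.

If $v_i\leq 1$, then $\ka^i$ is unique and $R_k^i=0$ for all $k\geq1$. So by \eqref{vac_eq} the factors $f_i$ with $i\in C$ depend only on the restriction of $\ka$ to $C$. By Lemma \ref{end_lem}, the same is true for the factors at the closed ends of $C$. Dropping all other factors and using \eqref{small_eq}, we obtain
\[
m(v)\,\leq\,\prod_C|K_{\la_C\mu_C}(-1)|.
\]
We show that each factor is at most $1$.\smallskip\\
\textit{Both ends are closed.} Then $\la_C$ has at most three entries, and Lemma \ref{kostka_lem} applies.\smallskip\\
\textit{Exactly one end is open.} Suppose that it is $p-1$. By (2), the only possible part of $\la$ in $C$ is $p$. Subtracting $p-1$ from all entries turns $\la_C$ into $(d,0,\ldots,0)$ or $(d,1,0,\ldots,0)$, and Lemma \ref{kostka_lem} applies. If the open end is $q+1$, we first pass to the dual weights of $\GL_r$.\smallskip\\
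\textit{Both ends are open.} Then $S(C)=[p-1,q+1]$ by (2), so $p=q$ and $e_p=1$. By (3), $v_p=2$. The two configurations $(1,1)$ and $(2)$ have weights $B(1,2)=1$ and $B(1,1)=0$.\smallskip

This proves the theorem. \qed

\begin{rmk}
The single equality $m(v)=1$ does not imply rational smoothness. Take $\la=(3,2,2)$ in $\fso_7$. For $\mu=(2,2,1^3)$ we have $(v_1,v_2)=(2,1)$ and $m(v)=1$. The larger orbit $(3,1^4)$ has $(v_1,v_2)=(2,0)$ and $m(v)=2$.
\end{rmk}

\section{The very even orbits}\label{Even_Sec}
In this section $\la$ is very even, and we prove Theorem \ref{even_thm}. Write $Y^\pm$ for the closure of $\cO_\la^\pm$.

\subsection{Preliminaries}
If $\nu'<\nu$, then every component of $\cO_{\nu'}$ lies in the closure of every component of $\cO_\nu$, cf.~\cite[Thm.~6.2.5]{CM93}. So $m(u)\geq 2$ for every admissible $u\neq 0$, and if $m(u)=2$ then the stalks for $Y^+$ and $Y^-$ are both one-dimensional. Let $\nu$ be the partition attached to $u$. If $\nu$ is not very even, the two stalks along $\cO_\nu$ have the same dimension $m(u)/2$, by symmetry. If $\nu$ is very even, write $\la=2\tilde\la\cup2\tilde\la$ and $\nu=2\tilde\nu\cup 2\tilde\nu$. By \cite[Main Thm.~1(2)]{Kim18}, the stalk for $Y^+$ along $\cO_\nu^\pm$ then has dimension
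\begin{equation}\label{pm_eq}
\tfrac12\big(m(u)\pm K_{\tilde\la\tilde\nu}(1)\big).
\end{equation}

Since $\la$ has no free parts, Lemma \ref{end_lem} shows that both ends of a deep interval $C=[p,q]$ are open. In particular $p$ and $q$ are odd. If $v_i=1$, then $w_{i\pm1}(v)\geq 0$ forces $v_{i\pm1}\geq2$. So $v$ vanishes outside the deep intervals, except possibly at single integers separating two of them.

For $p<q$, let $\gamma_C$ be the function with values $2,4,\ldots,4,2$ on $C$ and $0$ elsewhere.

\begin{lem}\label{one_lem}
Assume that $C=[p,q]$ is the only deep interval of $v$, and that it contains no part of $\la$.\smallskip\\
i\textup{)} If $C$ is thin, then $Y^+$ and $Y^-$ are normal and rationally smooth along $\cO_\mu$, and $m(v)=2$.\smallskip\\
ii\textup{)} If $C$ is not thin and $p=q$, then $\mu$ is not very even and $m(v)\geq 3$.\smallskip\\
iii\textup{)} If $C$ is not thin and $p<q$, then $v\geq\gamma_C$. The function $\gamma_C$ is admissible, and its partition $\nu$ is very even. The stalk for $Y^+$ has dimension $2$ along $\cO_\nu^+$, and dimension $1$ along $\cO_\nu^-$.
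\end{lem}
\begin{proof}
i) After a reflection and a translation we may assume $p=1$, $v_q=2$ and $v_{q-1}\leq3$. Then $u=v+\delta_{q+1}$ is admissible for the regular orbit $(q+2)$ of $\fso_{q+2}$, with $w_{q+1}(u)=0$. The nilpotent cone is normal and rationally smooth, hence so is $X(u)$. By Lemma \ref{split_lem}, $X(u)=X(v)/\{\pm1\}$. The cone $X(v)$ is reducible, because both $Y^+$ and $Y^-$ contain $\cO_\mu$. So it has exactly two components, and they are exchanged by $-1$. Each maps finitely and birationally onto $X(u)$, and is therefore isomorphic to it.

ii) Here $v_p\geq 4$, and $\mu$ has the odd part $p$. The configurations $(1^{v_p})$, $(2,1^{v_p-2})$ and $(2,2,1^{v_p-4})$ have even non-negative vacancy numbers, hence positive weights.

iii) Since $C$ is not thin, one of $v_p,v_{p+1}$ and one of $v_{q-1},v_q$ are at least $4$. Concavity gives $v\geq\gamma_C$. The numbers $w_i(\gamma_C)$ are non-negative, and they vanish for odd $i$. To compute $m(\gamma_C)$ we may replace the pair $(\la,\nu)$ by $(d,d)$ and $(d-2,d-2,2,2)$, where $d=q-p+2\geq4$. The Kostka number of this pair is the dimension of the space of $\operatorname{SL}_2$-invariants in $(\Sym^{d-2}\bbC^2)^{\otimes2}\otimes(\Sym^2\bbC^2)^{\otimes 2}$, which is $3$. So $m(\gamma_C)$ is odd and at most $3$. Since it is at least $2$, it equals $3$. The two stalks thus have dimensions $1$ and $2$, and \eqref{pm_eq} shows that the larger one is along $\cO_\nu^+$.
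\end{proof}

\subsection{Proof of Theorem \ref{even_thm}}
Assume that $Y^+$ is rationally smooth along $\cO'$. Then $m(u)=2$ for every admissible $0\neq u\leq v$ whose partition is not very even.

Let $C=[p,q]$ be a deep interval, and let $u=2\cdot\one_C$. Its partition has the odd part $p$. The column configuration has weight $\prod_{i\in C}(e_i/2+1)$. The configuration with $\ka^i=(2)$ on $C$ has weight $1$, because all $e_i$ are even. Hence $C$ contains no part of $\la$.

Let $C\neq C'$ be deep intervals. The function $u=2\cdot\one_C+2\cdot\one_{C'}$ is admissible unless $C$ and $C'$ are separated by a single integer $b$ with $e_b=2$. If it is admissible, then its partition is not very even and $m(u)\geq4$, which is impossible. The outer two of three deep intervals are never separated by a single integer. So either we are in case ii), or there is only one deep interval.

Suppose that there is only one, and that it is not thin. By Lemma \ref{one_lem}, we have $p<q$ and $v\geq\gamma_C$, and $\cO'$ does not lie in the closure of $\cO_\nu^+$. This forces $\cO'=\cO_\nu^-$, which is case iii).\medskip

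For the converse, we first show that the stalk for $Y^+$ along $\cO'$ is one-dimensional in each case. In cases i) and iii) this is Lemma \ref{one_lem}.

In case ii), the inequality $w_b(v)\geq0$ forces $v_b=1$ and $v_{b\pm1}=2$. Then $w_{b\pm1}(v)\geq 0$ gives $v_{b\pm2}\leq3$. So for each of the two deep intervals $C$, the function $v|_C$ is admissible and $C$ is thin, whence $m(v|_C)=2$. Consider the hook configuration $\ka^i=(2,1^{v_i-2})$, $i\in C$. Its vacancy numbers on $C$ vanish, except for $P_1^i>0$ at the endpoints of $C$, where $n_1^i=v_i-2$ is even. Its weight is therefore positive. Thus the column and the hook configuration for $v|_C$ have weight $1$, and all others have weight $0$. If we take the hook configuration on exactly one of the two intervals, then $P_1^b=1$ and $f_b=0$. Hence $m(v)\leq2$, as required.

It remains to see that every admissible $u\leq v$ with $u\neq 0,v$ again falls under i) or ii). On a deep interval of $v$, concavity and parity show that $u$ is either identically $0$ or everywhere at least $2$. Thinness passes from $v$ to $u$. This settles cases i) and ii). In case iii), the deep interval of $u$ is thin by Lemma \ref{one_lem} iii). \qed

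\section{Quotient singularities}\label{Quot_Sec}

A finite surjective map of normal germs is {\em quasi-\'etale} if it is \'etale in codimension one. We use the following standard facts, cf.~\cite{Pr67}. A normal germ is a quotient singularity if and only if it has a smooth quasi-\'etale cover. This cover is then universal among quasi-\'etale covers, and the germ determines the covering group together with its linear representation. Consequently the source of a quasi-\'etale map is a quotient singularity if and only if the target is, and a product is a quotient singularity if and only if all factors are.

\begin{lem}\label{cover_lem}
In the situation of Lemma \ref{split_lem}, let $Y$ be an irreducible component of $E\times\prod_DX(u'|_D)$. Then the normalization of $Y$ is quasi-\'etale over the normalization of its image in $X(u)$.
\end{lem}
\begin{proof}
The map is the quotient by the stabilizer of $Y$ in $\{\pm1\}^I$. By the slice theorem, a Hamiltonian reduction is stratified by finitely many symplectic leaves. So $Y$ is smooth and symplectic outside a subset of codimension at least $2$. The fixed locus of a non-trivial symplectic automorphism of finite order has codimension at least $2$.
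\end{proof}

\subsection{Proof of Theorem \ref{quot_thm}}\label{Quot_Proof_Sec}
Assume that $\oO$ is rationally smooth at $x$, and that a) and b) hold. Let $C=[p,q]$ be a deep interval. If $p=q$ were paired, then $p$ would not be a part by Theorem \ref{main_thm} (1), and both ends would be open by Lemma \ref{end_lem}, contradicting (2); for very even $\la$ we already know that $p$ is free. So there are two cases.\smallskip\\
\textbf{Case A.} $C=\{p\}$ and $e_p=1$. Then $X(v|_C)$ is the closure of the minimal orbit of $\fso_5\cong\fsp_4$, which is $\bbC^4/\{\pm1\}$. The variety $X(v^C)$ is a finite quotient of it.\smallskip\\
\textbf{Case B.} The integers $p,q$ are free, and $C$ contains no part of $\la$. Close one end or both, i.e., add $\delta_j$ and put $e_j=0$ there. Up to translation and reflection, we obtain the function $(2,\ldots,2,1)$ for the regular orbit of $\fso_{q-p+3}$, or the function $(1,2,\ldots,2,1)$ for the regular orbit of $\fsp_{q-p+4}$. Both correspond to the subregular orbit, so both give Kleinian singularities \cite{Sl80}. By Lemma \ref{cover_lem}, the normalized components of $X(v|_C)$ are two-dimensional quotient singularities.\smallskip

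By Lemmas \ref{split_lem} and \ref{cover_lem}, the normalization of every component of $X(v)$ is a quotient singularity. It remains to show that $\oO$ is normal at $x$. If $\la$ is not very even, then in Case B at least one end is closed, by (2). So all $X(v^C)$ are normal. Applying Lemma \ref{split_lem} to the indices with $v_i=1$ which are not closed ends, we see that $X(v)$ is normal.

If $\la$ is very even and $\mu<\la$, then by b) we are in case i) or ii) of Theorem \ref{even_thm}. Case i) is covered by Lemma \ref{one_lem}. In case ii) we may, after a translation, replace $\la$ by a very even partition $(d,d,b,b)$ with $d>b>0$. Both orbit closures of this type are normal by \cite{So05}. So $X(v)$ has exactly two components, and both are normal.\medskip

Conversely, assume that $\oO$ has a quotient singularity at $x$. Then it is normal and rationally smooth at $x$, and it has quotient singularities along all orbits whose closure contains $x$. By Lemmas \ref{split_lem} and \ref{cover_lem}, for every deep interval $C$,
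\begin{equation}\label{comp_eq}
\text{some component of $X(v|_C)$ has a quotient singularity as its normalization.}
\end{equation}
\textit{Condition} a): Let $p<q$, and suppose that $C=[p,q]$ contains a part of $\la$, or that one of $p,q$ is paired. Then $\la$ is not very even by \S\ref{Even_Sec}. By Theorem \ref{main_thm}, $C$ contains at most one part $c$, which is free and not repeated. Translate so that $p=1$. Then $v|_C$ is admissible for
\[
\la'=((q+1)^a,c),\qquad\text{resp.}\qquad\la'=((q+1)^a)\ \text{ if there is no such $c$},
\]
where $a$ is large and even. No two successive distinct parts of $\la'$, including $0$, are both paired. In particular $\la'$ is not very even, and it has no minimal degeneration of type $e$ in the sense of \cite[3.4]{KP82}, i.e., none obtained from $(2k,2k)>(2k-1,2k-1,1,1)$ in $\fso_{4k}$ by adding common rows and columns. By \cite[Thm.~16.2]{KP82}, this implies that $\oO_{\la'}$ is normal. So $X(v|_C)$ is itself a quotient singularity by \eqref{comp_eq}, and hence rationally smooth. But for $\la'$ the set $S(C)$ has at most three elements, and it contains $0$ and $q+1\geq3$. This contradicts Theorem \ref{main_thm} (2).\smallskip\\
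\textit{Condition} b): If $C=\{p\}$, then $v_p=2$. Indeed, this follows from Lemma \ref{end_lem} if one end is closed, and from Theorem \ref{main_thm} (2), (3) or Theorem \ref{even_thm} otherwise.

Now let $p<q$, and suppose that $v$ takes a value greater than $2$ on $C$. By a), $v$ is concave on $C$, so $v_i\geq3$ for $p<i<q$. For free $i$ in this range we get $v_i\geq 4$. Using concavity again, we find $v\geq v^\circ$, where $v^\circ$ is supported on $C$ and
\[
v^\circ_i\,=\,\min(i-p+2,\;q-i+2,\;4)\qquad(i\in C).
\]
The function $v^\circ+\beta_C$ is admissible by Lemma \ref{end_lem}, and $\oO$ has a quotient singularity along the corresponding orbit. So \eqref{comp_eq} holds for $X(v^\circ)$.

Translate so that $p=2$, and write $q=2n-2$ with $n\geq3$. Then $v^\circ+\delta_1+\delta_{2n-1}$ is admissible for the regular orbit of $\fsp_{2n}$. It corresponds to the partition $(2n-4,4)$ if $n\geq4$, and to $(3,3)$ if $n=3$. By Lemmas \ref{split_lem} and \ref{cover_lem}, the nilpotent cone of $\fsp_{2n}$, which is normal, has a quotient singularity along this orbit. This contradicts Proposition \ref{four_prop} below. \qed

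\subsection{Proof of Corollary \ref{refl_cor}}
Suppose that $(\frakh\oplus\frakh^*)/\Ga$ occurs as a slice. By \S\ref{Quot_Proof_Sec}, up to a smooth factor it is the quotient of $E\times\prod_CY_C$ by a finite group which acts symplectically on each factor. Here $Y_C$ is a normalized component of $X(v|_C)$. Its universal quasi-\'etale cover $U_C$ has dimension $4$ in Case A and dimension $2$ in Case B.

Lifting and linearizing the action, we find that up to trivial summands $\frakh\oplus\frakh^*\cong E\oplus\bigoplus_CU_C$ as $\Ga$-modules. The group $\Ga$ acts with determinant $1$ on each $U_C$, and by signs on $E$. Since $\frakh$ and $\frakh^*$ are irreducible of dimension at least $2$ and have non-trivial determinant, they lie in the same $U_C$. This $C$ belongs to Case A, and $\Ga$ acts faithfully on $U_C$. Only the two ends of $C$ act on $Y_C=\bbC^4/\{\pm1\}$, so the order of $\Ga$ divides $8$. The only irreducible reflection group of rank $2$ with this property is the Weyl group of type $B_2$.

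Conversely, take $\la=(4,2)$ and $\mu=(2,2,2)$ in $\fsp_6$, so that $(v_1,v_2,v_3)=(1,2,1)$. Then $X(v)$ is the quotient of the minimal orbit closure of $\fso_5$ by two distinct commuting reflections. Their negatives lift to anticommuting involutions in $\operatorname{Spin}_5=\operatorname{Sp}_4$. These generate the Weyl group of type $B_2$, acting on two copies of its reflection representation. \qed

\section{A family of four-dimensional slices}\label{Four_Sec}

Let $n\geq3$. Put $\mu=(2n-4,4)$ if $n\geq 4$, and $\mu=(3,3)$ if $n=3$.

\begin{prop}\label{four_prop}
The nilpotent cone of $\fsp_{2n}$ does not have a quotient singularity along $\cO_\mu$.
\end{prop}

We compute what the order of the group would have to be from the leading term of a Hilbert series. This is an equivariant multiplicity, of the kind used in Kumar's smoothness criterion \cite{Ku96}. We then show that the result violates Lagrange's theorem.

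\subsection{The slice}
Let $X$ be the intersection of the nilpotent cone with the Slodowy slice at a point of $\cO_\mu$, cf.~\cite{Sl80}. It is a normal variety of dimension $4$. It carries the Kazhdan grading, for which the symplectic form on the smooth locus has degree $2$. The singular locus of $X$ is the surface $Y=X\cap\oO_{(2n-2,2)}$. By \cite[3.4]{KP82}, the singularity of $X$ transverse to $Y$ is Kleinian of type $D_{n+1}$. The surface $Y$ itself is Kleinian, of type $D_{n-1}$ for $n\geq5$, of type $A_3$ for $n=4$, and of type $A_1$ for $n=3$.

The Slodowy slice has one coordinate of degree $d+1$ for each $d$-dimensional irreducible summand of the $\mathfrak{sl}_2$-module $\frakg=\Sym^2V$. For $n\geq4$ these degrees are
\[
4,8,\ldots,4(n-2);\qquad 4,8;\qquad 2n-6,\,2n-4,\,2n-2,\,2n.
\]
For $n=3$ they are $2,2,2,4,6,6,6$. The ideal of $X$ is generated by a regular sequence of degrees $4,8,\ldots,4n$. So the Hilbert series $H(t)$ of $X$ satisfies
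\begin{equation}\label{vol_eq}
\Big(\lim_{t\to1}\,(1-t)^4H(t)\Big)^{-1}\,=\,\begin{cases}32(n-2)(n-3)&\text{if }n\geq4,\\ 18&\text{if }n=3.\end{cases}
\end{equation}

\subsection{End of the proof}
Suppose that the germ of $X$ at its vertex is $U/\Ga$, where $\dim U=4$ and $\Ga\subset\GL(U)$ contains no reflections. The preimage of the smooth locus is its universal cover. So a finite cover of the grading circle acts on the germ $(U,0)$, commuting with $\Ga$. By Cartan's lemma we may assume that both actions are linear. Then $\bbC[X]=\bbC[U]^\Ga$ as graded algebras, where the coordinates on $U$ have positive rational degrees. The symplectic form pulls back to $U$ outside codimension $2$, and extends to a symplectic form on $U$. Its value at $0$ is $\Ga$-invariant and of degree $2$.

Let $L\subset U$ be a fixed plane which maps onto $Y$. Let $\Ga_0$ be its pointwise stabilizer, and $\Ga_1$ its setwise stabilizer. Then $U=L\oplus L^\perp$ as graded symplectic spaces, so on each summand the degrees of the two coordinates add up to $2$. The transverse singularity along $Y$ is $L^\perp/\Ga_0$, and $Y=L/(\Ga_1/\Ga_0)$ since $Y$ is normal. Hence $\Ga_0$ is binary dihedral of order $4(n-1)$, and $\Ga_1/\Ga_0$ has order $4(n-3)$ for $n\geq4$ and order $2$ for $n=3$.

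We claim that all coordinates on $U$ have degree $1$. On $L^\perp$ this holds because $\Ga_0$ acts irreducibly. The same argument applies to $L$ if $n\geq5$. For $n=3$, resp.~$n=4$, the group $\Ga_1/\Ga_0$ is cyclic of order $r=2$, resp.~$r=4$. Then $\bbC[Y]$ is generated by $y_1y_2$, $y_1^r$, $y_2^r$ for homogeneous coordinates $y_1,y_2$ on $L$. All degrees in $\bbC[Y]$ are even. For $n=4$ the Slodowy slice has only one coordinate of degree $2$, so $y_1y_2$ spans the degree $2$ part of $\bbC[Y]$. In both cases we get $\deg y_j^r\geq r$, and the claim follows from $\deg y_1+\deg y_2=2$.

By Molien's formula, $|\Ga|$ is therefore the number \eqref{vol_eq}. For $n=3$ we get $|\Ga|=18$ and $|\Ga_1|=16$. For $n\geq4$ we get
\[
\frac{|\Ga|}{|\Ga_1|}\,=\,\frac{32(n-2)(n-3)}{16(n-1)(n-3)}\,=\,\frac{2(n-2)}{n-1},
\]
which lies strictly between $1$ and $2$. In either case the index of $\Ga_1$ in $\Ga$ is not an integer. This proves Proposition \ref{four_prop}, and completes the proof of Theorem \ref{quot_thm}. \qed

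\appendix
\section{Some Kostka--Foulkes polynomials}

Let $\mu\leq\la$ be dominant weights of $\GL_r$. Recall from \cite[III.6]{Mac95} that
\begin{equation}\label{kostant_eq}
K_{\la\mu}(t)\,=\,\sum_{w\in S_r}\operatorname{sgn}(w)\,\mathcal P_t\big(w(\la+\rho)-\mu-\rho\big),
\end{equation}
where $\mathcal P_t$ is the $t$-analogue of Kostant's partition function. In particular $K_{\la\mu}(t)$ does not change if a constant is added to all entries of $\la$ and $\mu$, or if both are replaced by their duals.

\begin{lem}\label{kostka_lem}
If $r\leq3$, or if $\la$ has the form $(d,0,\ldots,0)$ or $(d,1,0,\ldots,0)$, then $K_{\la\mu}(t)$ is a sum of consecutive powers of $t$. Hence $|K_{\la\mu}(-1)|\leq1$.
\end{lem}
\begin{proof}
Let $\ell$ be the number of non-zero parts of $\mu$, and let $n(\mu)=\sum(j-1)\mu_j$. For the two special shapes, the polynomials are well known to be $t^{n(\mu)}$ and $t^{n(\mu)}(t^{-1}+\cdots+t^{-(\ell-1)})$. This includes the case $r=2$.

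Let $r=3$, and write $\la-\mu=x\alpha_1+y\alpha_2$ in terms of the simple roots. For $x,y\geq0$ one has
\[
\mathcal P_t(x\alpha_1+y\alpha_2)\,=\,t^{\max(x,y)}+\cdots+t^{x+y}.
\]
In \eqref{kostant_eq} the elements of length at least $2$ contribute nothing. The reflection $s_1$ contributes only if $\mu_1<\la_2$, and $s_2$ only if $\mu_3>\la_2$, so at most one of them does. By duality we may assume that $s_2$ does not. If $s_1$ does, then $y-x=\la_2-\mu_2>0$, and its term is $-\mathcal P_t(x'\alpha_1+y\alpha_2)$ with $0\leq x'<x$. Both sums start at $t^y$, so their difference is again a sum of consecutive powers.
\end{proof}

\end{document}
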